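\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\renewcommand{\O}{{\mathcal O}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\operatorname{id}}

\title{The Fourier--Mukai Torelli theorem via a degree count.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\sloppy

We give a short proof, in any characteristic, of the theorem of Beilinson
and Polishchuk \cite{BP} which recovers a curve as the support of the Fourier
transform of a sheaf on its theta divisor. One inequality between degrees
replaces both Martens' theorem and the separate study of hyperelliptic curves.
No Lefschetz theorem is used.

\section{Statement of the theorem.}

\subsection{}\label{setup}
Let $C$ be a smooth connected projective curve of genus $g\ge2$ over an
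algebraically closed field, and let $J$ be its Jacobian. The canonical
polarization identifies $J$ with its dual. The normalized Poincar\'e bundle
$\mathcal P$ on $J\times J$ then defines the Fourier transform $\F$ on the
derived category of $J$.

The polarization determines the theta divisor $\Theta\subset J$ up to
translation. The translates $j:\Theta\hookrightarrow J$ of the inclusion are
called \emph{standard embeddings}, and so are the translates
$i:C\hookrightarrow J$ of an Abel map. Let $\nu$ be the involution of $\Theta$
for which $-j\circ\nu$ is standard whenever $j$ is. We write $U$ for the
smooth locus of $\Theta$, $j^{ns}$ for $j|_U$, and $L^\nu$ for $\nu^*L$. The
group
$$A(J)=\Pic(U)/j^{ns*}\Pic(J)$$
is the same for all $j$. Following \cite{BP}, denote by $\T$ the set of
$L\in\Pic(U)$ with the two properties

(i) $L\otimes L^\nu\simeq\omega_U$;

(ii) the class of $L$ generates $A(J)$.

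\subsection{Theorem.}\label{thm} (Beilinson--Polishchuk.)
\emph{One has $\T\ne\emptyset$. If $L\in\T$ and $j$ is a standard embedding of
$\Theta$, then
\begin{equation}\label{form}
\F(j^{ns}_*L)\simeq(\pm i)_*M[1-g]
\end{equation}
for some standard embedding $i$ of $C$ and some $M\in\Pic^{g-1}(C)$.}

\medskip
The left side of (\ref{form}) is built from the polarized variety $J$ alone,
and its support is a copy of $C$. This gives the Torelli theorem.

\section{Proof of the theorem.}

\subsection{}\label{pre}
We first fix notation and list the classical facts that we use.

Choose $x\in C$. Put $S_d=\Sym^dC$ and map $S_d$ to $J$ by
$D\mapsto\O(D-dx)$. For $d=1$ call this map $i$. For $d=g-1$ call it
$\sigma:S\to J$, and take $\Theta=\sigma(S)$, with inclusion $j$. Let
$\mathcal D_d\subset C\times S_d$ be the universal divisor, and set
$$R_d=x+S_{d-1}\subset S_d,\qquad
H_d=\O(R_d)=\O(\mathcal D_d)|_{x\times S_d}.$$
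We omit the index when $d=g-1$.

Put $M=\O((g-1)x)$, and $E_z=z\otimes M$ for $z\in J$. The $E_z$ form a line
bundle $\E$ on $C\times J$, normalized to be trivial on $x\times J$. The rule
$E_{\nu(z)}=\omega_C\otimes E_z^{-1}$ extends $\nu$ to $J$, where it is $-1$
followed by a translation. The letter $p$ denotes projection along $C$.

The following facts hold in every characteristic. See \cite{Mi}, \cite{K} and
\cite{P} for (a)--(d), and \cite{Muk} for (e).

\smallskip
(a) For $n\ge2g-1$ the map $S_n\to J$ is the projectivization of a vector
bundle, and $H_n$ restricts to $\O(1)$ on its fibers.

(b) One has $\Theta=\{z: h^0(E_z)\ge1\}$ and $U=\{z:h^0(E_z)=1\}$, and
$\sigma$ is an isomorphism over $U$.

(c) The complex $Rp_*\E$ is represented, compatibly with base change, by a map
$f:V^0\to V^1$ of vector bundles of equal rank. The divisor of $\det f$ is
$\Theta$.

(d) The curve $i(C)$ generates $J$, and $\deg i^*\O(\Theta)=g$. The map
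$i^*:\Pic^0(J)\to\Pic^0(C)$ is an isomorphism. For a sign $\epsilon$,
depending on conventions, $\E\simeq M\otimes(\epsilon i\times\id)^*\mathcal P$.

(e) One has $\F\F\simeq(-1)^*[-g]$. The functor $\F$ commutes with $(-1)^*$
and exchanges translations with twists by $\Pic^0(J)$.

\smallskip
By (b) we may view $U$ as an open subset of $S$, and so $H$ as a line bundle
on $U$. The fibers of $\sigma$ over $\Theta\setminus U$ have positive
dimension, so $\Theta\setminus U$ has codimension at least $2$ in $\Theta$. In
particular the hypersurface $\Theta$ is normal. By adjunction,
$\omega_U=\O_J(\Theta)|_U$.

\subsection{Proposition.}\label{fourier}
\emph{One has $H\otimes H^\nu\simeq\omega_U$ and
$\F(j^{ns}_*H^\nu)\simeq(-\epsilon i)_*M[1-g]$.}

\subsection{Proposition.}\label{classify}
\emph{The class of $H$ generates $A(J)$. Every $L\in\T$ is isomorphic to
$H\otimes\xi|_U$ or to $H^\nu\otimes\xi|_U$, with $\xi\in\Pic^0(J)$.}

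\medskip
These two statements, proved in \ref{fourierp} and \ref{classifyp}, imply the
theorem. They show that $H\in\T$. They also show that every sheaf on $J$
considered in \ref{thm} arises from $j^{ns}_*H^\nu$ by translations, twists by
$\Pic^0(J)$ and $(-1)^*$; note that $j^{ns}_*H=\nu^*j^{ns}_*H^\nu$. These
operations preserve the class of objects on the right of (\ref{form}). So
(\ref{form}) follows from (e) and \ref{fourier}.

\subsection{}\label{fourierp}
\emph{Proof of Proposition \ref{fourier}.}\footnote{This is the computation of
\cite[2.8]{BP}, slightly rearranged.}
The map $f$ of (c) is injective. Let $F$ be its cokernel. By (d),
$$\F((\epsilon i)_*M)=Rp_*\E=F[-1].$$
Cramer's rule shows that $\det f$ kills $F$, so $F$ is an $\O_\Theta$-module.
The set $Y=\Theta\setminus U$ has codimension at least $3$ in $J$. Hence the
local cohomology of $V^0$ and $V^1$ along $Y$ vanishes in degrees $\le2$, and
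that of $F$ vanishes in degrees $\le1$. This means that $F=j^{ns}_*(F|_U)$.

The map $f|_U$ has corank one everywhere. Its kernel
$K=p_*(\E|_{C\times U})$ and its cokernel $F|_U=R^1p_*(\E|_{C\times U})$ are
therefore line bundles. Taking determinants, we get
\begin{equation}\label{det}
F|_U\otimes K^{-1}\simeq\O(\Theta)|_U=\omega_U.
\end{equation}
Next,
$$(\id\times\sigma)^*\E\simeq\O(\mathcal D)\otimes p^*H^{-1},\qquad
(\id\times\nu)^*\E\simeq\omega_C\otimes\E^{-1},$$
because in each case the two sides agree on the fibers of $p$ and are trivial
over $x$. The canonical section of $\O(\mathcal D)$ spans $H^0$ on every fiber
over $U$, so the first formula gives $K\simeq H^{-1}$. The second formula and
Serre duality give $(F|_U)^\nu\simeq K^{-1}$. Thus $F|_U\simeq H^\nu$. Now the
first assertion is (\ref{det}), and the second follows from (e). \qed

\subsection{Lemma.}\label{gen}
\emph{For every $d\ge0$, the group $\Pic(S_d)$ is generated by $H_d$ and the
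pull-backs of line bundles on $J$.}\footnote{This is contained in Collino's
description of the Chow ring of $S_d$ \cite{C}. The idea of summing over
subdivisors is his (see also \cite[\S3]{G}). For line bundles it amounts to
taking a norm, and no intersection theory is needed.}

\medskip
\emph{Proof.} We use induction on $d$, the case $d=0$ being trivial. Take
$n\ge\max(d,2g-1)$ and embed $S_{d-1}\subset S_d\subset S_n$ by adding
multiples of $x$. These embeddings respect the maps to $J$ and the bundles
$H_\bullet$. The lemma holds for $S_n$ by (a), so it is enough to extend a
given $N\in\Pic(S_d)$ to $S_n$. By induction $N|_{S_{d-1}}$ extends to $S_n$.
Dividing by such an extension, we may assume that $N|_{S_{d-1}}$ is trivial.

Let $\pi_n:C^n\to S_n$ be the quotient map. For each $d$-element subset
$I\subset\{1,\dots,n\}$, let $s_I:C^n\to S_d$ be the sum of the coordinates
indexed by $I$. Then
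$$\textstyle\bigotimes_I s_I^*N\simeq\pi_n^*N'\quad\text{for some }
N'\in\Pic(S_n).$$
Indeed, write $N=\O(B)$. Given $D\in S_n$, choose a rational function $u$ that
is an equation of $B$ near each of the finitely many points $D'\le D$ of $S_d$.
Then $\prod_Is_I^*u$ is an equation of $\sum_Is_I^*B$ near $\pi_n^{-1}(D)$.
Being symmetric, it is a rational function on $S_n$. These local equations
define the required divisor on $S_n$.

Now restrict to $C^d\times\{x\}^{n-d}$. There $s_{\{1,\dots,d\}}=\pi_d$, while
every other $s_I$ lands in $S_{d-1}$, where $N$ is trivial. So
$\pi_d^*(N^{-1}\otimes N'|_{S_d})$ has a nowhere vanishing section. Each
permutation multiplies this section by a constant, and evaluation at the fixed
point $(x,\dots,x)$ shows that the constant is $1$. Hence the section descends
to $S_d$, and $N'|_{S_d}\simeq N$. \qed

\medskip
As $S$ is smooth, $\Pic(S)\to\Pic(U)$ is onto. Therefore $H$ generates $A(J)$.

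\subsection{Lemma.}\label{half}
\emph{Let $g\ge3$, $\xi\in\Pic(J)$ and $a\in\Z$. If
$(\xi\otimes\xi^\nu)|_U\simeq\omega_U^a$, then $\xi^2$ is algebraically
equivalent to $\O(a\Theta)$.}

\medskip
\emph{Proof.} Since $\xi^\nu$ is algebraically equivalent to $\xi$, we must
show that $\eta=\xi\otimes\xi^\nu(-a\Theta)$ lies in $\Pic^0(J)$. This bundle
is trivial on $U$, hence on the normal variety $\Theta$. For $g\ge3$ the
divisor $\Theta$ contains $i(C)$ and all the curves $i(C)+i(y)$, $y\in C$. So
the homomorphism
$$\phi_\eta:J\to\Pic^0(J),\qquad z\mapsto t_z^*\eta\otimes\eta^{-1},$$
satisfies $i^*\phi_\eta(i(y))=0$ for all $y$. By (d) we get $\phi_\eta=0$,
that is, $\eta\in\Pic^0(J)$. \qed

\subsection{Lemma.}\label{bound}
\emph{Let $g\ge3$. If $A(J)$ is finite, then its order is at most $4$.}

\medskip
\emph{Proof.} Define the \emph{degree} of a divisor on $S$ to be its
intersection number with the curve $C+D\subset S$, where $D\in S_{g-2}$. It
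does not depend on $D$. These curves cover $S$, so effective divisors have
degree $\ge0$. One has $\deg R=1$ and, by (d), $\deg\sigma^*\O(\Theta)=g$.

Let $Z$ be a divisor on $S$ supported outside $U$. By \ref{gen} we can write
\begin{equation}\label{pres}
\O(Z)\simeq\sigma^*\xi\otimes H^{-a},\qquad \xi\in\Pic(J),\ a\in\Z.
\end{equation}
In any such expression $\xi|_U\simeq H^a|_U$, so $a$ annihilates $A(J)$.
Moreover $(\xi\otimes\xi^\nu)|_U\simeq\omega_U^a$ by \ref{fourier}, so
$2\deg\sigma^*\xi=ag$ by \ref{half}. Thus
\begin{equation}\label{deg}
2\deg Z=a(g-2).
\end{equation}

Suppose that $A(J)$ is finite. Then a positive power of $H|_U$ comes from $J$,
which gives a relation (\ref{pres}) with $a>0$. By (\ref{deg}), some
\emph{prime} divisor $Z\subset S\setminus U$ has positive degree. We claim
that $\deg Z\le g-1$. Pick a point $y\ne x$ of $C$ and consider
$$\Theta'=\{z\in J: h^0(E_z(y-x))\ge1\}.$$
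It is a non-trivial translate of $\Theta$, so it differs from $\Theta$, and
$\sigma^*\Theta'$ is an effective divisor of degree $g$. This divisor contains
every $D\in S$ with $h^0(D-x)\ge1$. In particular it contains $R$ and
$S\setminus U$. So either $Z=R$, or $\sigma^*\Theta'\ge Z+R$, and the claim
holds in both cases.

Apply (\ref{pres}) and (\ref{deg}) to this $Z$. We find that $A(J)$ is
annihilated by an integer $a$ with
$$0<a\le\frac{2(g-1)}{g-2}\le4.$$
Since $A(J)$ is cyclic, the lemma follows. \qed

\subsection{}\label{classifyp}
\emph{Proof of Proposition \ref{classify}.}
We have seen that $H$ generates $A(J)$. Let $L\in\T$. If $g=2$, then $U=C$ and
(i) forces $\deg L=1=\deg H$. So $L\otimes H^{-1}$ comes from $\Pic^0(J)$ by
(d).

Let $g\ge3$. In a cyclic group that is infinite or has order at most $4$, any
two generators are equal or inverse to each other. By \ref{fourier}, the
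inverse of $H$ in $A(J)$ is $H^\nu$. So \ref{bound} shows that $L$ is
$H\otimes\xi|_U$ or $H^\nu\otimes\xi|_U$ for some $\xi\in\Pic(J)$. Both $L$ and
$H$ satisfy (i), hence $\xi\otimes\xi^\nu$ is trivial on $U$. Lemma \ref{half}
with $a=0$ gives $\xi^2\in\Pic^0(J)$. The N\'eron--Severi group of an abelian
variety has no torsion, so $\xi\in\Pic^0(J)$. \qed

\section{Concluding remarks.}

\subsection{}
The Fourier computation, and the plan of reducing the theorem to it, are those
of \cite{BP}; the Fourier approach to the Torelli theorem is also presented in
\cite{P}. The difference lies in the classification of $\T$. For this,
Beilinson and Polishchuk determine $A(J)$ completely: when $g\ge3$ it is
$\Z/2\Z$ for hyperelliptic curves and $\Z$ for the others. They first compute
$\Pic(S_d)$ from the symmetric K\"unneth formula, the Grothendieck--Lefschetz
theorem and a study of correspondences on $C\times C$, citing \cite{C} as an
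alternative. They then use Martens' theorem in the non-hyperelliptic case, and
an inductive calculation of the exceptional divisor of $\sigma$ in the
hyperelliptic case.

The theorem needs less than this. It is enough to have the generators of
$\Pic(S)$ given by \ref{gen}, and to know that $A(J)$ has no generators except
$H^{\pm1}$. Lemma \ref{bound} supplies the second fact without deciding whether
$\sigma$ contracts a divisor, or which one.

\subsection{}
The translate $\Theta'$ in \ref{bound} is the one used in Weil's proof of the
Torelli theorem \cite{W}. Debarre \cite[Exemple 3.5]{D} uses such a translate
on complex hyperelliptic Jacobians to show that $\sigma(R)$ is
$\mathbb Q$-Cartier, and he also explains why this fails for non-hyperelliptic
curves. We have not seen elsewhere the combination of (\ref{deg}) with the
bound $\deg Z\le g-1$, which treats all curves of genus $g\ge3$ at once.

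\end{document}
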